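\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Bar states of the two-dimensional Euler equations at every energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistical equilibria of the two-dimensional Euler equations on a rectangular flat torus when the relation between vorticity and stream function is odd and sublinear, as in the tanh--Poisson equation. At every energy the entropy maximizers are shear flows (``bars''), and they are unique up to symmetries. For superlinear convex relations on the square torus, no shear flow is a maximizer. This selection rule was previously known from small-energy expansions and numerical computations. In particular, we solve the Miller--Robert--Sommeria variational problem for two opposite vorticity levels of equal area. The main tool is a sharp bound on the kinetic energy by a Lorentz norm of the vorticity. It also shows that sublinear bars maximize the energy among their rearrangements, are orbitally stable, and persist on the viscous time scale $\nu^{-1}$. A quantitative version is proved for the vortex strip of half area.
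\end{abstract}

\section{Introduction}

This paper concerns the large-scale states of an incompressible fluid in a periodic box, whose vorticity solves
\begin{equation}\label{NS}
\begin{cases}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=\nu\Delta\omega &\text{in }\Omega\times(0,\infty),\\
-\Delta\psi=\omega &\text{in }\Omega\times[0,\infty),\\
\omega=\omega_0 &\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\Omega:=(\R/2\pi\Z)\times(\R/2\pi\ell\Z)$, with $0<\ell\le1$, is a rectangular flat torus, $\nabla^\perp:=(\partial_2,-\partial_1)$, and $\nu\ge0$ is the viscosity. Mean values are denoted by $\av{\cdot}$. Both $\omega$ and the stream function $\psi$ belong to the space $L^2_0$ of square integrable functions with mean zero, and the kinetic energy is
\[
E(\omega):=\tfrac12\av{|\nabla\psi|^2}=\tfrac12\av{\psi\omega}.
\]

For $\nu=0$, the theory of Miller \cite{Miller} and of Robert and Sommeria \cite{RS} predicts that the flow organizes into a state of maximal mixing entropy. In the basic case, where $\omega_0$ takes the values $1$ and $-1$ on sets of equal area, this leads to the problem
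\begin{equation}\label{MRS}
\max\Big\{-\Big\langle\frac{1+\omega}{2}\log\frac{1+\omega}{2}+\frac{1-\omega}{2}\log\frac{1-\omega}{2}\Big\rangle:\ \omega\in L^2_0,\ |\omega|\le1,\ E(\omega)=e\Big\}.
\end{equation}
More generally (see \cite{Bouchet}, \cite{BV}), equilibria are obtained from
\begin{equation}\label{Pe}
\min\{\av{C(\omega)}:\ \omega\in L^2_0,\ E(\omega)=e\},
\end{equation}
where $C$ is convex. We will assume that
\begin{equation}\label{hypF}
C(r)=\sup_{s\in\R}\Big(rs-\int_0^sF\Big),\qquad F\in C^2(\R)\text{ odd},\quad F'>0 .
\end{equation}
Thus $C'=F^{-1}$, and critical points of \eqref{Pe} satisfy $\omega=F(\beta\psi+c)$ for some constants $\beta$ and $c$. Problem \eqref{MRS} corresponds to $F=\tanh$, and point vortex statistics to $F=\sinh$.

These equations have many solutions, and the question is which of them is the equilibrium. Yin, Montgomery and Clercx \cite{YMC} computed several families on the square torus. They found that the competition is between dipoles and one-dimensional solutions, which they called \emph{bars}, and that the two entropies can be very close. Bouchet and Simonnet \cite{BS} then expanded \eqref{Pe} as $e\to0$ and obtained a selection rule: on the square torus the equilibrium is a bar if $F$ bends downward like $\tanh$, and a dipole if $F$ bends upward like $\sinh$. They followed the branches numerically, and Corvellec and Bouchet \cite{CB} developed the small-energy theory by a Lyapunov--Schmidt reduction. To our knowledge, the solutions of \eqref{MRS} have not been identified outside this perturbative regime. The energy constraint is not convex, $\beta F'(0)$ can exceed the first eigenvalue of the Laplacian by an arbitrarily large factor, and Steiner symmetrization leaves both bars and dipoles unchanged.

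A related question concerns stability. Following Arnold \cite{Arnold} and Burton \cite{Burton}, one looks for steady flows that maximize $E$ among the rearrangements of their vorticity. On the torus this approach has been carried out for first eigenfunctions of the Laplacian, for which maximality is the Poincar\'e inequality; see Wirosoetisno and Shepherd \cite{WS}, Wang and Zuo \cite{WZ}, and Elgindi \cite{Elgindi}. For flows in a periodic channel see Wang \cite{Wang}. Beichman and Denisov \cite{BD} proved the stability of sufficiently wide vortex strips on an infinite cylinder.

Our key tool for both questions is a family of sharp energy estimates, one for each bar of the following type. Set $L:=\pi/2$ and $I:=(0,L)$.

\begin{definition}\label{defprofile}
A \emph{profile} is a bounded nonincreasing function $h:I\to(0,\infty)$, extended to $\R$ so that $h(-s)=h(s)$ and $h(s+\pi)=-h(s)$ for a.e. $s$. We associate with it the functions
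\[
U(s):=\int_0^sh,\qquad \Psi(s):=\int_s^LU,\qquad \lambda(s):=\frac{\Psi(s)}{h(s)}\quad(s\in I),
\]
and the \emph{bar} $\bar\omega(x):=h(x_1)$, whose stream function is $\Psi(x_1)$. The profile is \emph{sublinear} if $\lambda$ is nonincreasing. The \emph{orbit} $\Orb(h)$ consists of the functions $h(x_1-a)$, $a\in\R$, together with the functions $h(x_2-a)$ if $\ell=1$.
\end{definition}

In other words, a bar is sublinear when its vorticity is an odd nondecreasing function $F$ of its stream function and $F(s)/s$ is nonincreasing for $s>0$. Two examples are $h=\cos$, for which $\lambda\equiv1$, and the \emph{vortex strip} $q:=\operatorname{sgn}\cos$, for which $\lambda(s)=(L^2-s^2)/2$ and $E(\bar\omega)=\pi^2/24$.

Let $\omega^*:I\to[0,\infty)$ be the nonincreasing rearrangement of $|\omega|$, with all measures normalized to have total mass one, and define
\begin{equation}\label{defLambda}
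\Lambda(\omega):=\frac1L\int_0^L\lambda(s)\,\omega^*(s)^2\,ds .
\end{equation}

\begin{theorem}\label{thmEnergy}
Let $h$ be a sublinear profile. Then
\begin{equation}\label{main}
2E(\omega)\le\Lambda(\omega)\qquad\text{for all }\omega\in L^2_0 .
\end{equation}
If $h$ is not a multiple of the cosine, then equality holds if and only if $\omega\in\theta\,\Orb(h)$ for some $\theta\ge0$. In particular, the elements of $\Orb(h)$ are then the only maximizers of $E$ among the rearrangements of $\bar\omega$.
\end{theorem}

Our main result is that the rule of \cite{BS} for deciding whether the equilibrium is a bar holds at every energy.

\begin{theorem}\label{thmSelection}
Assume \eqref{hypF}, and let $M:=\sup F\in(0,\infty]$.
\begin{enumerate}
\item[(i)] Suppose that $F(s)/s$ is strictly decreasing on $(0,\infty)$. Then for every $\ell\in(0,1]$ and every $0<e<\pi^2M^2/24$ there are $\beta>0$ and a sublinear profile $h$, with $h=F(\beta\Psi)$, such that the set of solutions of \eqref{Pe} is exactly $\Orb(h)$.
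\item[(ii)] Suppose that $\ell=1$ and that $F$ is strictly convex on $(0,\infty)$. Then for every $e>0$, no shear flow $\omega=f(k\cdot x)$, $k\in\Z^2\setminus\{0\}$, solves \eqref{Pe}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corMRS}
On every rectangular torus, the energies admissible in \eqref{MRS} are $0\le e\le\pi^2/24$. For $0<e<\pi^2/24$ the maximizers form the orbit of a single bar, which solves $-\Psi''=\tanh(\beta\Psi)$. For $e=\pi^2/24$ they form the orbit of the vortex strip.
\end{corollary}

\begin{remark}
Part (i) also covers the three-level equation $\omega=\sinh(\beta\psi)/(\kappa+\cosh(\beta\psi))$ of \cite{YMC} for $\kappa\le2$, which is the whole range in which the small-energy rule selects bars; see Remark \ref{remThree}.
\end{remark}

For the vortex strip the estimate can be made quantitative.

\begin{theorem}\label{thmStrip}
There is a constant $K$, depending only on $\ell$, such that every $\omega\in L^2_0$ with $|\omega|\le1$ satisfies
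\[
\dist_{L^1}(\omega,\Orb(q))^2\le K\Big(\frac{\pi^2}{24}-E(\omega)\Big).
\]
\end{theorem}

Finally, we apply these estimates to the evolution \eqref{NS}.

\begin{theorem}\label{thmSlow}
Let $h$ be a sublinear profile that is not a multiple of the cosine. For every $\eta>0$ there is $\delta>0$ with the following property. If $\nu\ge0$ and $\omega_0\in L^2_0\cap L^\infty$ satisfies $\|\omega_0-\bar\omega\|_2\le\delta$, then the solution of \eqref{NS} satisfies
\begin{equation}\label{slow1}
\min_{a\in\R}\|\omega(t)-h(x_1-a)\|_2<\eta\qquad\text{whenever }t\ge0\text{ and }\nu t\le\delta .
\end{equation}
Moreover, for every $\nu\ge0$ and every $\omega_0\in L^2_0$ with $|\omega_0|\le1$,
\begin{equation}\label{slow2}
\dist_{L^1}(\omega(t),\Orb(q))^2\le K\Big(\frac{\pi^2}{24}-E(\omega_0)+\nu t\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
For $\nu=0$, \eqref{slow1} is orbital stability for all time. For $\nu>0$, the exact solution $e^{\nu t\Delta}\bar\omega$ shows that the time scale $\nu^{-1}$ is optimal. When $h=q$, this solution is at $L^1$ distance of order $\sqrt{\nu t}$ from the strip for small $\nu t$, so the exponent $2$ in Theorem \ref{thmStrip} and in \eqref{slow2} is optimal as well.
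\end{remark}

To prove Theorem \ref{thmEnergy} we restrict the vorticity to the closed diagonals of the square torus. Reduction to lines is a familiar device in the study of striped patterns (see, e.g., \cite{GR}). The obstacle here is that the restrictions need not have mean zero. A Fourier computation shows that it is enough to control the squares of their means with the coefficient $3/4$. A rearrangement of the velocity along each diagonal controls them with the coefficient $\pi^2/12$, which is larger. Our results do not address oblique tori or unequal areas of positive and negative vorticity, and we make no claim that solutions of \eqref{NS} approach equilibrium.

Section 2 collects facts on rearrangements, a Hardy inequality, and the basic properties of \eqref{NS}. The energy estimates, Theorems \ref{thmEnergy} and \ref{thmStrip}, are proved in Section 3. Section 4 is devoted to Theorem \ref{thmSelection} and its corollary, and Section 5 to Theorem \ref{thmSlow}.

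\section{Setting and Preliminaries}

We write $\T:=\R/2\pi\Z$. Mean values, $L^p$ norms and Fourier coefficients are taken with respect to normalized measure, and a subscript, as in $\av{\cdot}_I$, indicates the domain when needed. The letter $K$ denotes constants that depend at most on $\ell$ and may change between occurrences.

In this section and the next, $h$ is a sublinear profile. The weight $\lambda$ is then positive, nonincreasing and bounded on $I$. The function $U$ is odd and $U(s+\pi)=-U(s)$. Since $\bar\omega^*=h$ a.e.,
\begin{equation}\label{equalbar}
\Lambda(\bar\omega)=\av{\Psi h}_I=\av{U^2}_I=2E(\bar\omega).
\end{equation}

\subsection{Rearrangements}

Let $X$ be $\Omega$ or $\T$. We define $\Lambda(f)$ by \eqref{defLambda} for every $f\in L^2(X)$. Two classical results will be used (see \cite{BSh}, Chapter 2). \emph{Ryff's theorem} states that a nonnegative function on a nonatomic probability space is the composition of its monotone rearrangement with a measure-preserving map onto an interval. The \emph{Hardy--Littlewood inequality} states that $\av{f_1f_2}\le\av{f_1^*f_2^*}_I$. Together they give
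\begin{equation}\label{maxform}
\Lambda(f)=\max\{\av{\lambda(\tau)f^2}:\ \tau:X\to I\text{ measure preserving}\}.
\end{equation}
Hence $\sqrt\Lambda$ is a continuous seminorm on $L^2(X)$, and $\Lambda$ is weakly lower semicontinuous. If $\varrho_f(z)$ is the normalized measure of $\{f^2>z\}$, the layer cake formula gives
\begin{equation}\label{layer}
\Lambda(f)=\int_0^\infty\Theta(\varrho_f(z))\,dz,\qquad\text{where }\Theta(r):=\frac1L\int_0^{Lr}\lambda\text{ is concave}.
\end{equation}

We also recall the following properties of a function $v\in H^1(\T)$ (see, e.g., \cite{Leoni}). First, $v'=0$ a.e. on the preimage of a null set. Second, for an arc $B\subset\T$ and a Borel function $b\ge0$, the area formula reads
\begin{equation}\label{area}
\int_Bb(v)|v'|=\int_\R b(z)\,\#\{t\in B:v(t)=z\}\,dz .
\end{equation}
Third, the chain rule yields
\begin{equation}\label{chain}
\int_\T b(v)v'=0\qquad\text{for every bounded Borel function }b .
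\end{equation}

\subsection{A Hardy Inequality}

\begin{lemma}\label{lemHardy}
If $g\in H^1(I)$ and $g(0)=0$, then $\int_Ig^2\le\int_I\lambda(g')^2$, with equality only if $g$ is a multiple of $U$. Moreover,
\begin{equation}\label{meanlambda}
\av{\lambda}_I\ge\frac{\pi^2}{12}.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $g(s)^2\le U(s)\int_0^s(g')^2/h$. Integrating in $s$ and exchanging the order of integration, we obtain
\[
\int_0^Lg^2\le\int_0^L\frac{g'(r)^2}{h(r)}\int_r^LU(s)\,ds\,dr=\int_0^L\lambda(g')^2 .
\]
Equality forces $g'/h$ to be constant. The choice $g(s)=s$ gives $\av\lambda_I\ge L^2/3=\pi^2/12$.
\end{proof}

\subsection{Solutions and Monotone Quantities}

For $\nu\ge0$ and $\omega_0\in L^2_0\cap L^\infty$, problem \eqref{NS} has a unique bounded weak solution $\omega\in C([0,\infty);L^2_0)$; see \cite{Yudovich}, \cite{MB}. For this solution $t\mapsto\av{G(\omega(t))}$ is nonincreasing for every convex $G:\R\to\R$, and $\frac{d}{dt}E(\omega)=-\nu\|\omega\|_2^2$. In particular, all $L^p$ norms are nonincreasing and
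\begin{equation}\label{energydecay}
E(\omega_0)-\nu t\|\omega_0\|_2^2\le E(\omega(t))\le E(\omega_0).
\end{equation}
For $s\in(0,L]$ we have
\[
\int_0^s(\omega^*)^2=\min_{z\ge0}\big\{sz+L\av{(\omega^2-z)_+}\big\},
\]
and $r\mapsto(r^2-z)_+$ is convex. These integrals are therefore nonincreasing in time. Since $\lambda$ is nonnegative and nonincreasing, $\Lambda$ is a superposition of them with nonnegative weights, and so
\begin{equation}\label{Lambdadecay}
\Lambda(\omega(t))\le\Lambda(\omega_0).
\end{equation}

\section{Energy Estimates}

\subsection{The Estimate on a Circle}

Given $f\in L^2(\T)$, we write
\begin{equation}\label{mv}
f=m+v',\qquad m:=\av f,\quad v\in H^1(\T),\quad\av v=0 .
\end{equation}

\begin{proposition}\label{propCircle}
For every $f\in L^2(\T)$,
\begin{equation}\label{circle}
\av{v^2}+\frac{\pi^2}{12}m^2\le\Lambda(f).
\end{equation}
If $m=0$ and equality holds, then $f=\theta h(\cdot-a)$ for some $\theta\ge0$ and $a\in\R$.
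\end{proposition}

\begin{proof}
{\bf Step 1.} We rearrange $v$, rather than $f$, as in the classical proof of the P\'olya--Szeg\H{o} inequality. Let $J:=[-L,L]$, and let $g:J\to\R$ be the nondecreasing rearrangement of $v$. Since $v$ is continuous and $\T$ is connected, $g$ is continuous and has the same range as $v$. By Ryff's theorem, $v=g\circ\tau$ a.e. for some measure-preserving map $\tau:\T\to J$.

Every value strictly between $\min v$ and $\max v$ is taken at least twice. Hence, for $r<s$ in $J$, \eqref{area} gives
\begin{equation}\label{twice}
2(g(s)-g(r))\le\int_{\{g(r)<v<g(s)\}}|v'|\le\int_{\{r<\tau<s\}}|v'|=2\int_r^sp,
\end{equation}
where $p\in L^2(J)$ is such that $p\circ\tau$ is the conditional expectation of $|v'|$ given $\tau$. The last factor $2$ is the ratio of the lengths of $\T$ and $J$. It follows that $g\in H^1(J)$ and $0\le g'\le p$.

Extend $\lambda$ to $J$ as an even function. We use Jensen's inequality, then Lemma \ref{lemHardy} on each half of $J$, and finally $\av g_J=0$, to obtain
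\begin{equation}\label{chainineq}
\av{\lambda(\tau)(v')^2}\ge\av{\lambda p^2}_J\ge\av{\lambda(g')^2}_J\ge\av{(g-g(0))^2}_J=\av{v^2}+g(0)^2 .
\end{equation}

\noindent{\bf Step 2.} We claim that
\begin{equation}\label{cross}
\av{\lambda(\tau)v'}=0 .
\end{equation}
Let $N$ be the countable set of values that $g$ takes more than once. On $v^{-1}(N)$ we have $v'=0$ a.e., while elsewhere $\tau=g^{-1}(v)$ a.e. Thus $\lambda(\tau)v'=b(v)v'$ a.e. for a bounded Borel function $b$, and \eqref{cross} follows from \eqref{chain}.

The map $|\tau|$ is measure preserving onto $I$. By \eqref{maxform} and \eqref{cross},
\[
\Lambda(f)\ge\av{\lambda(\tau)(m+v')^2}=m^2\av\lambda_I+\av{\lambda(\tau)(v')^2}.
\]
Together with \eqref{meanlambda} and \eqref{chainineq}, this proves \eqref{circle}.

\medskip
\noindent{\bf Step 3.} Suppose that $m=0$ and that equality holds in \eqref{circle}. Then all the inequalities in \eqref{chainineq} are equalities and $g(0)=0$. By Lemma \ref{lemHardy}, $g$ is a multiple of $U$ on each half of $J$. The two multiples agree because $\av g_J=0$, so $g=\theta U$ with $\theta\ge0$. If $\theta=0$, then $f=0$.

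Let $\theta>0$. Since $\lambda>0$ a.e., we also have $p=g'$ and
\begin{equation}\label{speed}
|v'|=p(\tau)=g'(g^{-1}(v))>0\quad\text{a.e.}
\end{equation}
In particular, $\int_\T|v'|=2(\max v-\min v)$. Consequently $v$ is monotone on each of the two arcs that join a minimum point $t_0$ to a maximum point. By \eqref{area} and \eqref{speed}, the part of either arc on which $v<g(s)$ has length
\[
\int_{g(-L)}^{g(s)}\frac{dz}{g'(g^{-1}(z))}=s+L .
\]
This means that $v(t_0\pm(s+L))=\theta U(s)$ for $s\in J$. By the symmetries of $U$, we conclude that $v=\theta U(\cdot-t_0-L)$, and so $f=\theta h(\cdot-t_0-L)$.
\end{proof}

\subsection{Averaging over the Diagonals}

Let $\ell=1$ and $\omega\in L^2_0$. For a.e. $y\in\T$ the restrictions
\[
f_y^\pm(t):=\omega(t,y\pm t)
\]
belong to $L^2(\T)$. For a functional $G$ on $L^2(\T)$ we set
\[
\A[G]:=\frac1{4\pi}\int_\T\big(G(f_y^+)+G(f_y^-)\big)\,dy .
\]
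By Fubini's theorem, the average of $\varrho_{f_y^\pm}(z)$ is $\varrho_\omega(z)$. Hence \eqref{layer} and Jensen's inequality give
\begin{equation}\label{JensenLambda}
\A[\Lambda]\le\Lambda(\omega).
\end{equation}
With the notation \eqref{mv}, define
\[
Q(f):=\av{v^2}+\frac34m^2=\sum_{j\in\Z}c_j|\hat f(j)|^2,\qquad c_0:=\frac34,\quad c_j:=\frac1{j^2}\ \ (j\ne0).
\]

\begin{lemma}\label{lemFourier}
We have
\begin{equation}\label{Fourier}
\A[Q]=2E(\omega)+\sum_{k\ne0}d_k|\hat\omega(k)|^2,\qquad d_k:=\frac{c_{k_1+k_2}+c_{k_1-k_2}}2-\frac1{|k|^2}.
\end{equation}
All the $d_k$ are nonnegative, and $d_k=0$ only if $k_1k_2=0$ or $|k_1|=|k_2|=1$.
\end{lemma}

\begin{proof}
The Fourier coefficients of the restrictions are
\begin{equation}\label{coeff}
\widehat{f_y^\pm}(j)=\sum_{k_1\pm k_2=j}\hat\omega(k)e^{ik_2y}.
\end{equation}
The terms of this sum are orthogonal as functions of $y$, which gives \eqref{Fourier}. If $|k_1|\ne|k_2|$, then $d_k\ge0$ by the convexity of $r\mapsto1/r$, because $|k|^2$ is the mean of $(k_1+k_2)^2$ and $(k_1-k_2)^2$. Equality requires these two numbers to coincide, that is, $k_1k_2=0$. If $|k_1|=|k_2|=j$, then $d_k=\frac38(1-j^{-2})$.
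\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEnergy}]
{\bf Step 1.} Let $\ell=1$. By \eqref{JensenLambda}, Proposition \ref{propCircle} and Lemma \ref{lemFourier},
\begin{equation}\label{deficit}
\Lambda(\omega)\ge\A[\Lambda]\ge2E(\omega)+\sum_{k\ne0}d_k|\hat\omega(k)|^2+\Big(\frac{\pi^2}{12}-\frac34\Big)\A[m^2].
\end{equation}
Since $\pi^2>9$, this proves \eqref{main}. By \eqref{equalbar}, equality holds on $\theta\,\Orb(h)$.

\medskip
\noindent{\bf Step 2.} Suppose that $\ell=1$, that equality holds in \eqref{main}, and that $h$ is not a multiple of the cosine. By \eqref{deficit}, almost every $f_y^\pm$ has mean zero and gives equality in \eqref{circle}. Therefore
\begin{equation}\label{lines}
f_y^+=\theta(y)\,h(\cdot-a(y))\qquad\text{for a.e. }y,
\end{equation}
with $\theta(y)\ge0$. The vanishing of the means implies that $\hat\omega(k)=0$ when $|k_1|=|k_2|$. Since also $\sum d_k|\hat\omega(k)|^2=0$, the coefficients $\hat\omega(k)$ are supported on the coordinate axes. Put $z:=e^{iy}$, $\alpha_j:=\hat\omega(j,0)$ and $\gamma_j:=\hat\omega(0,j)$. Then \eqref{coeff} and \eqref{lines} give
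\begin{equation}\label{coeff2}
\alpha_j+\gamma_jz^j=\theta(y)\hat h(j)e^{-ija(y)}\qquad(j\ge1).
\end{equation}

We claim that $\alpha_1\gamma_1=0$. Assume the contrary. We have $\hat h(1)>0$, the even coefficients of $h$ vanish, and $\hat h(j)\ne0$ for some $j=2n+1\ge3$. With $P:=\alpha_1+\gamma_1z$ and $c:=\hat h(j)/\hat h(1)\ne0$, equation \eqref{coeff2} yields
\[
(\alpha_j+\gamma_jz^j)|P|^{2n}=cP^{2n+1}.
\]
Dividing by $P^n$, we obtain an identity between Laurent polynomials,
\[
(\alpha_j+\gamma_jz^{2n+1})(\bar\alpha_1+\bar\gamma_1z^{-1})^n=c(\alpha_1+\gamma_1z)^{n+1}.
\]
The coefficient of $z^{-n}$ shows that $\alpha_j=0$. The left-hand side then has no constant term, whereas the right-hand side has the constant term $c\alpha_1^{n+1}\ne0$. This contradiction proves the claim.

If $\gamma_1=0$, then $\theta(y)e^{-ia(y)}$ is constant by \eqref{coeff2}, and \eqref{lines} shows that $\omega=\theta h(x_1-a)$ for some constants $\theta$ and $a$. If $\alpha_1=0$, then $\theta(y)e^{-i(a(y)+y)}$ is constant, and $\omega=\theta h(x_2-a)$.

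\medskip
\noindent{\bf Step 3.} Let $\ell<1$, and define $\tilde\omega(x):=\omega(x_1,\ell x_2)$ on the square torus. Then $\Lambda(\tilde\omega)=\Lambda(\omega)$ and
\begin{equation}\label{stretch}
2E(\omega)=\sum_{k\ne0}\frac{|\hat{\tilde\omega}(k)|^2}{k_1^2+\ell^{-2}k_2^2}\le2E(\tilde\omega),
\end{equation}
with equality only if $\tilde\omega$ does not depend on $x_2$. Thus \eqref{main} and its equality case follow from Steps 1 and 2.

Finally, a rearrangement $\omega$ of $\bar\omega$ satisfies $2E(\omega)\le\Lambda(\omega)=2E(\bar\omega)$ by \eqref{equalbar}. In the case of equality, $\theta=1$ because $\|\omega\|_2=\|\bar\omega\|_2$.
\end{proof}

\subsection{The Vortex Strip}

In this subsection $h=q$, so that $\av\lambda_I=\pi^2/12$. If $f\in L^2(\T)$ and $|f|\le1$, then $\Lambda(f)\le\pi^2/12$, and Proposition \ref{propCircle} gives
\begin{equation}\label{defD}
D(f):=\frac{\pi^2}{12}-Q(f)\ge\Big(\frac{\pi^2}{12}-\frac34\Big)m^2 .
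\end{equation}

\begin{lemma}\label{lemStrip}
If $|f|\le1$, then $\|f-q(\cdot-a)\|_1\le K\sqrt{D(f)}$ for some $a\in\R$.
\end{lemma}

\begin{proof}
Let $v$ and $g$ be as in the proof of Proposition \ref{propCircle}. Since $|f|\le1$ and $|m|\le1$,
\[
|v'|=|f-m|\le1-mf\le1-mv' .
\]
The set $\{g(r)<v<g(s)\}$ has length at most $2(s-r)$, and $v'$ has integral zero over it by \eqref{chain}. The first inequality in \eqref{twice} therefore gives $g'\le1$.

Define $\eta_\pm\in[0,L]$ by $|g(\pm L)-g(0)|=L-\eta_\pm$, and let $\eta:=\eta_++\eta_-$. Then $\max v-\min v=\pi-\eta$, and $|g(\pm s)-g(0)|\le\min\{s,L-\eta_\pm\}$ for $s\in I$. Hence
\[
\frac{\pi^2}{12}-\av{v^2}\ge\av{s^2-(g-g(0))^2}_J\ge\frac1{2L}\sum_\pm\Big(L\eta_\pm^2-\frac23\eta_\pm^3\Big)\ge\frac{\eta^2}{12}.
\]
Combining this with \eqref{defD}, we find that $\eta+|m|\le K\sqrt{D(f)}$.

Let $\sigma:=1$ on the positively oriented arc from a minimum point of $v$ to a maximum point, and $\sigma:=-1$ elsewhere. Then $\av{\sigma v'}=1-\eta/\pi$, so
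\[
\|f-\sigma\|_1=\av{1-\sigma f}\le\eta/\pi+|m| .
\]
It remains to note that $\sigma$ is at $L^1$ distance $|\av\sigma|\le\|f-\sigma\|_1+|m|$ from a translate of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmStrip}]
Set $\e:=\pi^2/12-2E(\omega)$. Since the distance is at most $2$, we may assume that $\e$ is small.

\medskip
\noindent{\bf Step 1.} Let $\ell=1$. By Lemma \ref{lemFourier},
\begin{equation}\label{eps}
\e=\A[D]+\sum_{k\ne0}d_k|\hat\omega(k)|^2 .
\end{equation}
Put $P(y):=\widehat{f_y^+}(1)$ and $\delta(y):=D(f_y^+)^{1/2}$, so that $\|\delta\|_2\le K\sqrt\e$. We have $\hat q(1)=2/\pi$ and $\|q(\cdot-a)-q(\cdot-a')\|_1\le|e^{-ia}-e^{-ia'}|$. Lemma \ref{lemStrip} therefore implies that, for a.e. $y$ and every $a\in\R$,
\begin{equation}\label{phase}
\Big||P(y)|-\frac2\pi\Big|\le K\delta(y),\qquad
\|f_y^+-q(\cdot-a)\|_1\le K\Big(\delta(y)+\Big|P(y)-\frac2\pi e^{-ia}\Big|\Big).
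\end{equation}

By \eqref{coeff}, $P(y)=\alpha+\gamma e^{iy}+R(y)$, where $\alpha:=\hat\omega(1,0)$ and $\gamma:=\hat\omega(0,1)$. The remainder $R$ involves only modes with $k_1+k_2=1$ and $|k|^2\ge5$. For these modes $d_k\ge\frac12-\frac15$, so $\|R\|_2\le K\sqrt\e$ by \eqref{eps}. Since $|\alpha|,|\gamma|\le1$, the first inequality in \eqref{phase} shows that $|\alpha+\gamma e^{iy}|^2-4/\pi^2$ has $L^2$ norm at most $K\sqrt\e$. In terms of its Fourier coefficients,
\begin{equation}\label{alphagamma}
\Big||\alpha|^2+|\gamma|^2-\frac4{\pi^2}\Big|+|\alpha\gamma|\le K\sqrt\e .
\end{equation}
Exchanging $x_1$ and $x_2$ if necessary, we may assume that $|\alpha|\ge|\gamma|$. For small $\e$, \eqref{alphagamma} then gives $|\gamma|+||\alpha|-2/\pi|\le K\sqrt\e$. Choose $a$ with $\alpha=|\alpha|e^{-ia}$. Averaging the second inequality in \eqref{phase} over $y$, we obtain $\|\omega-q(x_1-a)\|_1\le K\sqrt\e$.

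\medskip
\noindent{\bf Step 2.} If $\ell<1$, we apply Step 1 to $\tilde\omega$, whose deficit is at most $\e$ by \eqref{stretch}. The same formula shows that $(1-\ell^2)|\gamma|^2\le2E(\tilde\omega)-2E(\omega)\le\e$. For small $\e$, \eqref{alphagamma} thus forces $|\alpha|\ge|\gamma|$, and no exchange of coordinates is needed.
\end{proof}

\section{Statistical Equilibria}

\subsection{The Sublinear Case}

\begin{proof}[Proof of Theorem \ref{thmSelection}(i)]
{\bf Step 1.} We first construct a bar with energy $e$. For $A>0$, let $\phi_A$ solve
\[
\phi_A''=-F(\phi_A),\qquad\phi_A(0)=A,\quad\phi_A'(0)=0 .
\]
This function is strictly concave as long as it is positive. It therefore has a first zero $T=T(A)>0$, at which its slope is negative, and $T$ depends continuously on $A$. For $s\in I$ define
\[
\phi(s):=\phi_A(Ts/L),\qquad h(s):=F(\phi(s)),\qquad\beta:=(T/L)^2 .
\]
Then $h$ is a profile. Since $-\phi''=\beta h$ and $\phi'(0)=\phi(L)=0$, we have $\phi=\beta\Psi$. It follows that $\lambda=\phi/(\beta F(\phi))$ is strictly decreasing. Hence $h$ is sublinear and is not a multiple of the cosine.

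The energy $E(\bar\omega)=\frac12\av{U^2}_I$ is continuous in $A$. By the concavity of $\phi$,
\[
F\big(A(1-s/L)\big)\le h(s)\le F(A)\qquad\text{for }s\in I .
\]
Thus $E(\bar\omega)\to0$ as $A\to0$, and $E(\bar\omega)\to M^2L^2/6=\pi^2M^2/24$ as $A\to\infty$. We fix $A$ so that $E(\bar\omega)=e$.

\medskip
\noindent{\bf Step 2.} At $w=F(r)^2$, with $r>0$, the derivative of $w\mapsto C(\sqrt w)$ equals $r/(2F(r))$, which is increasing in $r$. This function is therefore convex on $[0,M^2)$. If $M<\infty$, it is continuous from the left at $M^2$, possibly with the value $+\infty$, and equals $+\infty$ beyond $M^2$. So it is convex on $[0,\infty)$. Its slope at $w=h(s)^2$ is $\beta\lambda(s)/2$, whence
\[
C(r)\ge C(h(s))+\frac\beta2\lambda(s)\big(r^2-h(s)^2\big)\qquad\text{for all }r\in\R,\ s\in I .
\]
Given $\omega\in L^2_0$, we take $r=\omega^*(s)$ and average over $I$. By \eqref{equalbar} and Theorem \ref{thmEnergy},
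\begin{equation}\label{canonical}
\av{C(\omega)}-\av{C(\bar\omega)}\ge\frac\beta2\big(\Lambda(\omega)-2e\big)\ge\beta\big(E(\omega)-e\big).
\end{equation}
Consequently every element of $\Orb(h)$ solves \eqref{Pe}. Conversely, a solution of \eqref{Pe} gives equality in \eqref{canonical}, and hence in \eqref{main}. It lies in $\theta\,\Orb(h)$, and $\theta=1$ because its energy is $e$.
\end{proof}

\begin{remark}
By \eqref{canonical}, the bar also minimizes the free energy $\av{C(\omega)}-\beta E(\omega)$ over all of $L^2_0$. In case (i), every microcanonical equilibrium is thus a canonical one.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corMRS}]
For $F=\tanh$ we have $M=1$, the ratio $F(s)/s$ is strictly decreasing, and the entropy in \eqref{MRS} equals $\log2-\av{C(\omega)}$. The range $0<e<\pi^2/24$ is therefore covered by Theorem \ref{thmSelection}(i). By Theorem \ref{thmStrip}, $|\omega|\le1$ implies $E(\omega)\le\pi^2/24$, with equality only on $\Orb(q)$.
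\end{proof}

\begin{remark}\label{remThree}
Let $F(s)=\sinh s/(\kappa+\cosh s)$ with $\kappa>0$. For $s>0$, the inequality $sF'(s)<F(s)$ is equivalent to
\[
\kappa(s\cosh s-\sinh s)<\tfrac12\sinh2s-s .
\]
The coefficients of $s^{2j+1}/(2j+1)!$, $j\ge1$, on the two sides are $2j\kappa$ and $4^j$. Hence Theorem \ref{thmSelection}(i) applies exactly when $\kappa\le2$, while $F'''(0)>0$ when $\kappa>2$.

Now let $\rho_j(x)$, $j\in\{-1,0,1\}$, be local probabilities of the three vorticity levels, and put $p_{\pm1}:=1/(2+2\kappa)$ and $p_0:=\kappa/(1+\kappa)$. Gibbs' inequality gives
\[
\sum_j\rho_j\log(\rho_j/p_j)\ge C(\rho_1-\rho_{-1}),
\]
with equality when $\rho_j$ is proportional to $p_je^{js}$ for some $s$. The quantity $\av{\sum_j\rho_j\log p_j}$ depends only on the areas $\av{\rho_j}$. It follows that, for $\kappa\le2$, the state with $\rho_j$ proportional to $p_je^{j\beta\Psi}$ maximizes the mixing entropy $-\av{\sum_j\rho_j\log\rho_j}$ among all three-level states with the same energy and the same areas.
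\end{remark}

\subsection{The Convex Case}

\begin{proof}[Proof of Theorem \ref{thmSelection}(ii)]
Here $F$ maps $\R$ onto $\R$, and $0<C''\le1/F'(0)$. Suppose that $\omega=f(k\cdot x)$ solves \eqref{Pe}. Replacing $k$ by a multiple if necessary, we may assume that $f$ has minimal period $2\pi$.

\medskip
\noindent{\bf Step 1.} If $|k|>1$, then $|k|^{-1}f(x_1)$ has energy $e$ and a strictly smaller value of $\av C$. So $|k|=1$, and by symmetry we may take $\omega=f(x_1)$. The Lagrange multiplier rule gives $C'(\omega)=\beta\psi+c=:\phi(x_1)$. Multiplying by $\omega$ and averaging, we see that $\beta>0$. Thus $\phi$ is a solution of $-\phi''=\beta F(\phi)$ with minimal period $2\pi$. Since $F$ is odd, after a translation $\phi$ is even, $\phi(s+\pi)=-\phi(s)$, and $\phi>0>\phi'$ on $I$. The potential $V:=\beta F'(\phi)$ is then even, $\pi$-periodic, and strictly decreasing on $I$.

\medskip
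\noindent{\bf Step 2.} Let $-\mu$ be the lowest eigenvalue of $-d^2/ds^2-V$ on $\T$, with eigenfunction $\xi>0$. We claim that $\mu>1$.

The eigenfunction is even and $\pi$-periodic, so $\xi'(0)=\xi'(L)=0$. Since $\xi''=(\mu-V)\xi$ and $\mu-V$ is strictly increasing, $\xi'<0$ on $I$. The function $w:=-\phi'$ satisfies $w''=-Vw$ and $w(0)=w'(L)=0$, and both $w$ and $w'$ are positive on $I$. Hence $z:=w/\xi$ satisfies $z(0)=z'(L)=0$, while on $I$ we have $z>0$, $z'>0$ and
\[
-z''=\mu z+2\frac{\xi'}{\xi}z'<\mu z .
\]
Multiplying by $\sin s$ and integrating by parts gives $\int_Iz\sin s\,ds<\mu\int_Iz\sin s\,ds$, which proves the claim.

\medskip
\noindent{\bf Step 3.} Let $\chi(x):=\xi(x_1)\cos x_2$ and $\zeta:=V(x_1)\chi$. By Step 2,
\[
\av{|\nabla\chi|^2}=\av{V\chi^2}-(\mu-1)\av{\chi^2}<\av{V\chi^2}.
\]
Since $C''(\omega)=\beta/V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{unstable}
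2\beta E(\zeta)\ge\beta\frac{\av{\zeta\chi}^2}{\av{|\nabla\chi|^2}}>\beta\av{V\chi^2}=\av{C''(\omega)\zeta^2}.
\end{equation}
The function $\zeta$ has mean zero in $x_2$, so
\[
\omega_\e:=\big(1+\e^2E(\zeta)/e\big)^{-1/2}(\omega+\e\zeta)
\]
belongs to $L^2_0$ and has energy $e$. Moreover, $\omega_\e=\omega+\e\zeta+O(\e^2)$ uniformly, and $\omega$ is a critical point of $\av C-\beta E$ on $L^2_0$. Therefore
\[
\av{C(\omega_\e)}-\av{C(\omega)}=\frac{\e^2}2\Big(\av{C''(\omega)\zeta^2}-2\beta E(\zeta)\Big)+o(\e^2).
\]
By \eqref{unstable} this is negative for small $\e\ne0$, contradicting minimality.
\end{proof}

\section{Stability and Slow Motion}

We now combine the estimates of Section 3 with the monotone quantities of Section 2. The compactness argument is of the type used by Burton \cite{Burton}. The idea of deducing slow motion from a sharp energy bound and a dissipation identity goes back to Bronsard and Kohn \cite{BK}.

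\begin{proof}[Proof of Theorem \ref{thmSlow}]
If $|\omega_0|\le1$, then $|\omega(t)|\le1$, and \eqref{slow2} follows from Theorem \ref{thmStrip} and \eqref{energydecay}.

To prove \eqref{slow1}, let $d(\omega):=\min_a\|\omega-h(x_1-a)\|_2$. The functions $h(x_1-a)$ and $h(x_2-a')$ are orthogonal, so on $\Orb(h)$ the function $d$ can only take the values $0$ and $\sqrt2\|\bar\omega\|_2$. We may assume that $\eta<\|\bar\omega\|_2$.

Suppose that the assertion fails. Since solutions are continuous in time with values in $L^2$, there are viscosities $\nu_n$, solutions $\omega_n$ and times $t_n$ such that
\[
\omega_n(0)\to\bar\omega\ \text{ in }L^2,\qquad\nu_nt_n\to0,\qquad d(\omega_n(t_n))=\eta .
\]
Set $w_n:=\omega_n(t_n)$. By \eqref{energydecay}, \eqref{Lambdadecay} and \eqref{equalbar},
\[
E(w_n)\to E(\bar\omega),\qquad\limsup_{n\to\infty}\Lambda(w_n)\le2E(\bar\omega),\qquad\limsup_{n\to\infty}\|w_n\|_2\le\|\bar\omega\|_2 .
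\]
Along a subsequence, $w_n$ converges weakly in $L^2$ to some $w\in L^2_0$. The energy is weakly continuous and $\Lambda$ is weakly lower semicontinuous, so $E(w)=E(\bar\omega)$ and $\Lambda(w)\le2E(w)$. Theorem \ref{thmEnergy} now shows that $w\in\Orb(h)$. In particular $\|w\|_2=\|\bar\omega\|_2$, and the convergence is strong. Hence $d(w)=\eta$, which is impossible for an element of $\Orb(h)$.
\end{proof}

\end{document}
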